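# Sharp bounds for the growth of the periodic orbits of a nonlinear driven oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract:** The exponential growth rate $h$ of the number of periodic orbits measures the complexity of a nonlinear system. In this work, we study $h$ for the circle map of a limit cycle oscillator with fast relaxation, driven by kicks of intensity $a>1/2$ and period $2\pi b$. For this map, de Lima and Caldas obtained the upper bound $\log 2$, and a lower bound $\log r_q$ in regimes with a stable period-$q$ orbit ordered like a rotation. We show that any stable orbit of period $q\ge3$ forces $h<\log\rho_q$, for an explicit algebraic number $\rho_q<2$, and that this bound is the exact supremum. The lower bound is attained in explicit regions, where we count the orbits of every period. Furthermore, we prove that the distance between $\log 2$ and the supremum of $h$ over $b$ is, up to constant factors, $(2a-1)^{3/4}$.

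## 1. Introduction

The rate at which periodic orbits multiply with the period is one of the basic invariants of a chaotic map. For a single interval map, it can be extracted from the orbits of the turning points [1]. A different problem is to find which rates occur in a given family, and how they are restricted by what is observed in practice, such as the period of the attractor.

We consider this problem for a periodically kicked limit cycle. The model was used by Guevara and Glass [2] to describe cardiac rhythms. Its bifurcations were analyzed by Keener and Glass [3] and by Ding [4], and its parameter space is described in [5,6].

The growth of its periodic orbits was estimated by de Lima and Caldas [7]. For $a>1/2$, they obtained $h\le\log 2$. In a period-$q$ regime that can be traced back to a rotation, they used the ordering of the stable orbit to get $\log r_q\le h\le\log 2$, where $r_q$ is the leading eigenvalue of a transition matrix. To our knowledge, these are the best previous bounds for this family. The same numbers $\log r_q$ were found by Filom and Pilgrim [8] as entropies of real quadratic rational maps with a critical cycle of rotation type. The second subject of [7], optimal orbits, is not treated here; see [9] for recent progress on it.

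In this work, we replace the bound $\log 2$ by two sharp bounds. The first, (3.5), depends only on the period of a stable orbit and is the exact supremum of $h$ for that period. The second, (4.1), depends only on the kick intensity and has the optimal exponent. We also give an exact count, (3.3), which shows that the lower bound of [7] is attained. The method is to compare the length of certain arcs with their size in the measure of Milnor and Thurston [1]. It adapts two classical ideas on return times, Kac's formula [10] and the three-gap theorem [11].

Section 2 describes the map and its return times. The periodic regimes are treated in section 3, and the maximal growth in section 4. Section 5 contains the conclusions, and the Appendices complete the technical steps.

## 2. The Circle Map and its Return Times

Consider a planar oscillator whose limit cycle is the unit circle, travelled with unit speed, and which is displaced horizontally by $2a$ every $2\pi b$ units of time. If the relaxation is radial and instantaneous, the phase evolves by $\theta\mapsto\arg(e^{i(\theta+2\pi b)}+2a)$ [2,4,7]. This map is a diffeomorphism for $0\le a<1/2$ and a contraction for $a>1$, so we always take $1/2<a\le1$ and $0\le b\le1$. With $\mu=2\pi b-\pi$ and $x=\theta+\mu$, it becomes

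$$f(x)=\mu-\arctan\frac{\sin x}{2a-\cos x}.\tag{2.1}$$

The reflection $x\mapsto-x$ exchanges $b$ and $1-b$. As in [7], $F(k)$ is the number of fixed points of $f^k$, and the growth rate is

$$h=h(a,b)=\limsup_{k\to\infty}\frac{\log F(k)}{k}.$$

The critical points are $c_1=-\sigma$ and $c_2=\sigma$, where $\sigma=\arccos\frac1{2a}\in(0,\pi/3]$. From $2(1-\cos\sigma)\le\sigma^2\le\tan^2\sigma$ we get

$$2a-1\le\sigma^2\le3(2a-1).\tag{2.2}$$

The line through $2a$ and $e^{ix}$ meets the unit circle again at a point $e^{ix^*}$, and $f(x^*)=f(x)$. The perpendicular from the origin to this line has direction $(x+x^*)/2$. This gives, for $0<|x|<\pi$ and $x^*\in(-\pi,\pi)$,

$$\tan\frac x2\,\tan\frac{x^*}2=\tan^2\frac\sigma2,\qquad f(x)=\mu-\frac\pi2\operatorname{sgn}x+\frac{x+x^*}2.\tag{2.3}$$

Differentiating,

$$f'=\frac{1-\kappa}2,\qquad \kappa(x)=\frac{\sin x^*}{\sin x}=\frac{4a^2-1}{4a^2-4a\cos x+1}.\tag{2.4}$$

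On $(0,\sigma]$ we have $x\le x^*$, so $\kappa\le x^*/x$. Hence $xx^*$ is increasing there and, by symmetry,

$$|xx^*|\le\sigma^2\quad\text{for }0<|x|<\pi.\tag{2.5}$$

The image of $f$ is $I=[v_-,v_+]$, where $v_\pm=\mu\pm(\pi/2-\sigma)$. We will use three arcs of the circle:

$$D=[c_1,c_2),\qquad O=[c_2,c_1+2\pi),\qquad G=[v_+,v_-+2\pi).$$

The map decreases on $D$, satisfies $0\le f'<1/2$ on $O$, and sends the closure of each of these two arcs homeomorphically onto $I$. If $|\mu|\ge\pi/2$, then $I\subset\overline O$ and the only periodic orbit is a fixed point. In the proofs we may therefore assume $|\mu|<\pi/2$, so that $I\subset(-\pi,\pi)$.

Three consequences of the general theory are justified in Appendix A. First, every non-repelling cycle has a critical point in its immediate basin. Second, $h$ equals the topological entropy. Third, if $h>0$ and $s=e^h$, there is a non-atomic probability measure $m$ such that

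$$m(f(X))=s\,m(X)\quad\text{for every Borel set }X\subset D\text{ or }X\subset O.\tag{2.6}$$

Since $D$ and $O$ both have measure $m(I)/s$, it follows that

$$m(D)=m(O)=\tfrac12,\qquad m(X^*)=m(X),\qquad \delta:=m(G)=1-\frac s2.\tag{2.7}$$

Thus, estimating $\log2-h$ amounts to estimating the measure of $G$.

Let $R$ be the orientation-preserving circle homeomorphism that equals $f$ on $O$ and maps $D$ affinely onto $G$. We define the backward return time

$$\tau(x)=\min\{j\ge1:R^{-j}(x)\in D\}.$$

A point with $\tau\ge j$ is obtained by $j-1$ applications of $f|_O$. If $\tau=j$, the starting point lies in $G$. Writing $|\cdot|$ for length, we obtain

$$|\{\tau\ge j\}|\le4\pi\,2^{-j},\qquad m(\{\tau=j\})\le s^{j-1}\delta\le2^{j-1}\delta.\tag{2.8}$$

The points that stay in $O$ for $j$ steps have $m$-measure at most $s^{-j}$, so $m$-almost every point enters $D$. The points of $G$ that first enter $D$ after $j-1$ steps are mapped bijectively onto $D\cap\{\tau=j\}$. This gives a formula of Kac type:

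$$\delta=\int_Ds^{1-\tau}\,dm.\tag{2.9}$$

By (2.8), $\tau$ is finite on a dense subset of $D$. In Appendix B we show that, for any orientation-preserving circle homeomorphism and any half-open arc $D=[c_1,c_2)$, this has the following consequences.

**(T1)** On $D$, $\tau$ is a finite right-continuous step function with at most one upward jump, at $w$, and at most one downward jump, at $y$. If both occur, then $w<y$.

**(T2)** The point $y=R^{\tau(y)}(c_1)$ is the first return of $c_1$ to $D$, and $w=R^{\tau(c_1)}(c_2)$. If both jumps occur, then $\tau(w)\le\tau(c_1)+\tau(y)$.

**(T3)** If $n\ge1$ and one of the arcs $D$, $R^n(D)$ contains the other, then $\tau\le n$ on $D$.

For $q\ge2$, let $M_q$ be the matrix of order $q-1$ used in [7], with ones just above the diagonal and in the last row, and zeros elsewhere. Its leading eigenvalue $r_q$ is the positive root of $s^{q-1}=s^{q-2}+\dots+1$, and we put $r_1=1$. For $s>1$, the inequality $s\le r_q$ is equivalent to $(2-s)s^{q-1}\ge1$.

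If $h>0$ and $\tau\le q$ on $D$, then (2.9) gives exactly this inequality. If $\tau\ge q\ge2$ on $D$, the arcs $R^{-j}(D)$, $0\le j\le q-2$, are disjoint and lie in $I$. Their closures cover one another according to $M_q$, so $h\ge\log r_q$. Therefore, at every parameter,

$$\log r_{\min_D\tau}\le h\le\log r_{\max_D\tau}<\log2.\tag{2.10}$$

In particular, $\delta>0$ whenever $h>0$.

## 3. Counting Orbits in the Periodic Regimes

We begin with regions where the count is exact, and then turn to an arbitrary periodic regime. For an irreducible fraction $p/q\in(0,1)$, define

$$S_\ell=\sum_{i\ge1}2^{-i}\left\lfloor\frac{ip+\ell}q\right\rfloor,\qquad b^-=\frac14+\frac{S_{-1}}2,\qquad b^+=\frac14+\frac{S_0}2.\tag{3.1}$$

The intervals $(b^-,b^+)$ have length $1/(2^{q+1}-2)$. They are the known locking intervals of the piecewise linear map obtained at $a=1/2$, and have full measure in $[1/4,3/4]$ [12,13].

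We claim that, *if*

$$b^-+\frac{\sigma}{2\pi}<b<b^+-\frac{\sigma}{2\pi},\tag{3.2}$$

*then $f$ has a stable period-$q$ orbit ordered like the rotation by $p/q$, all its other periodic orbits are repelling, and for every $k\ge1$*

$$F(k)=\operatorname{tr}(M_q^k)+\begin{cases}q,&q\mid k,\\0,&q\nmid k.\end{cases}\tag{3.3}$$

*In particular, $h=\log r_q$.*

To find the orbit, put $\nu=\mu+\pi/2=2\pi(b-1/4)$. By (2.3), a lift of $R$ is given on $[2\pi(l-1)+\sigma,\,2\pi l-\sigma]$, $l\in\mathbb Z$, by $\nu+\pi l+(x+x^*)/2$, where $|x^*|\le\sigma$. Let

$$l_j=\lceil jp/q\rceil,\qquad x_j=2\nu+2\pi\sum_{i\ge1}2^{-i}l_{j-i}.$$

Then $x_{j+1}=\nu+\pi l_j+x_j/2$ and $x_{j+q}=x_j+2\pi p$. Moreover, $x_j-2\pi l_j=2\nu-2\pi S_\ell$, with $\ell=ql_j-jp\in\{0,\dots,q-1\}$. Since $S_0\le S_\ell\le S_{q-1}=S_{-1}+1$, condition (3.2) gives

$$-2\pi+2\sigma<x_j-2\pi l_j<-2\sigma.$$

Hence each interval $[x_j-\sigma,x_j+\sigma]$ avoids the lifts of $\overline D$ and is mapped into the next one. So $R$ has a cycle of rotation number $p/q$ outside $\overline D$, and this is a stable cycle of $f$.

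The cycle cuts the circle into $q$ open arcs, cyclically permuted by $R$. Let $Z=(\xi,\xi')$ be the one containing $\overline D$. On $[\xi,c_1]$ and on $[c_2,\xi']$, the map $R^q=f^q$ contracts towards $\xi$ and $\xi'$, respectively. Thus both critical points are attracted to the cycle, and every other cycle is repelling and meets $\overline D$. We also see that $R^{-q}(\overline D)\subset(c_1,c_2)$.

The closed arcs $E_j=R^{-j}(\overline D)$, $0\le j\le q-1$, are pairwise disjoint. The last one lies in the interior of $G$, so it misses the image of $f$. The others satisfy $E_j=f(E_{j+1})\subset I$. It follows that every repelling cycle stays in $E_0\cup\dots\cup E_{q-2}$. Since $f(E_0)=I$, the transition matrix of these intervals, listed in reverse order, is $M_q$.

Each closed path of length $k$ determines an interval that $f^k$ maps monotonically over itself, and different paths determine disjoint intervals. Each of them contains exactly one fixed point of $f^k$, because a monotone map cannot have two consecutive repelling fixed points. This proves (3.3). In particular, for almost every $b$, the count is exact for all $a$ sufficiently close to $1/2$.

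We now drop every assumption on the ordering of the stable orbit. For $q\ge3$, let $\rho_q\in(1,2)$ be defined by

$$(2-\rho_q)\,\Pi_q(\rho_q)=1,\qquad \Pi_q(s)=s^{2q-2}-s^{q-1}+s^{q-2}.\tag{3.4}$$

This is well defined, since

$$1-(2-s)\Pi_q(s)=(s-1)s^{2q-2}\chi(1/s),\qquad \chi(t)=1-\sum_{i=1}^{2q-2}t^i-t^{q-1}+2t^q,$$

and $\chi$ is strictly decreasing on $(0,1]$, with $\chi(1/2)>0>\chi(1)$. The same identity shows that, for $s>1$, the inequality $s<\rho_q$ is equivalent to $(2-s)\Pi_q(s)>1$. As $s^{2q-3}<\Pi_q(s)<s^{2q-2}$ for $s>1$, we have $r_{2q-2}<\rho_q<r_{2q-1}$.

Our first bound is the following. *If $f$ has a non-repelling orbit of period $q\ge3$, then*

$$h<\log\rho_q.\tag{3.5}$$

For the proof we may assume $s>\sqrt2$, because $\sqrt2<r_3<\rho_q$. The function $H(x)=m([-\pi,x])$ semiconjugates $f$ to a map of $\mathbb R/\mathbb Z$ with slope $-s$ on $H(D)$ and slope $s$ on $H(O)$. All cycles of this model are repelling, so only countably many of its points converge to a given cycle. Hence $H$ collapses to a point each component of the immediate basin of our orbit. One of these components contains a critical point, which we may take to be $c_1$ after a reflection.

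We can define $R$ and $\tau$ for the model as before. Outside the $R$-orbits of its two turning points, the new return time at $H(x)$ equals the old one at $x$. So (T1)–(T3), (2.9) and the second estimate in (2.8) hold for the model, with $m$ equal to length. Until the end of this proof we work in the model, keeping the same letters, and we have $f^q(c_1)=c_1$.

If $\max_D\tau\le2q-2$, then $s\le r_{2q-2}$ and we are done. Suppose $\max_D\tau\ge2q-1$, and let $y=f^n(c_1)=R^n(c_1)$ be the first return of $c_1$ to $D$. By (T3), $y\ne c_1$, so $n\le q-1$. We have $\tau(y)=n$, while the points just to the left of $y$ are not in $R^n(D)$. Thus $\tau$ jumps at $y$. An upward jump would give $\max_D\tau=n$ by (T1) and (T2), so the jump is downward.

Put $D'=[c_1,y)$ and $D''=[y,c_2)$. Then $\tau=n$ on $D''$. On $D'$, $\tau$ is nondecreasing and varies by at most $n$, so $\tau\ge q$ there.

Next, we check that $R^j(c_2)\notin(c_1,c_2)$ for $0\le j<q$. Otherwise, take the least $j$ for which this fails. The points just to the left of $R^j(c_2)$ have $\tau\le j<q$, so $R^j(c_2)\in(y,c_2)$ and $n\le j$. But then $R^{j-n}(c_2)\in(c_1,c_2)$, a contradiction. Consequently,

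$$z:=f^{q-n}(c_2)=R^{q-n}(c_2)$$

lies outside $(c_1,c_2)$, and the points just to its left have $\tau\le q-n$.

The key step is to build an arc that keeps $z$ away from $c_1$ on the other side. Let

$$X_i=\{x\in D':\tau(x)>q+(i-1)n\},\qquad K=\bigcup_{i\ge1}R^{-in}(X_i).$$

Each nonempty $X_i$ is an arc ending at $y$, and $X_1\neq\emptyset$. If $X_{i+1}\ne\emptyset$, then $X_i=D'$. Since $R^{-n}(y)=c_1$, the pieces of $K$ are adjacent and form a single arc ending at $c_1$. The $i$-th piece first enters $D$ after $in$ steps, so the pieces are disjoint and have measures $s^{-in}m(X_i)$. Finally, $\tau>q-n$ on $K$, so $z$ is neither $c_1$ nor an interior point of $K$.

The connected set $f^{q-n}(\overline{D''})$ contains $c_1$ and $z$. It must therefore contain $D$ or $K$, and its measure is at most $s^{q-n}m(D'')$. On the other hand, (2.9) reads

$$s^{q-1}\delta=s^{q-n}m(D'')+\int_{D'}s^{q-\tau}\,dm.$$

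If the set contains $D$, then $s^{q-1}\delta\ge1/2$, so $s\le r_q<\rho_q$.

Suppose it contains $K$. For $x\in D'$, let $j(x)$ be the number of sets $X_i$ containing $x$, so that $\tau(x)\le q+j(x)n$. Put $\lambda=s^{1-q}$, and note that $\lambda\le s^{-n}$ and $\lambda<1/2$. Then

$$s^{q-1}\delta\ge\int_{D'}\Big(\sum_{i=1}^{j(x)}\lambda^i+\lambda^{j(x)}\Big)dm>m(D')\sum_{i\ge1}\lambda^i=\frac{m(D')}{s^{q-1}-1}.$$

By (2.8), $m(D')=\frac12-m(D'')\ge\frac12-s^{q-2}\delta$. Substituting gives $\Pi_q(s)\,\delta>1/2$, which proves (3.5).

To compare with [7], suppose that the stable orbit is ordered like a rotation. Among the $q-1$ intervals between its points, one covers all of them. Each of the others covers its successor under the rotation. The transition matrix is again $M_q$ (see also [8]), and the estimate of [7] becomes

$$\log r_q\le h<\log\rho_q.\tag{3.6}$$

*For every $q\ge3$, both bounds in (3.6) are optimal.* The left one is attained throughout the regions (3.2). For the right one, we construct in Appendix C superstable orbits, ordered like the rotation by $1/q$, along which $h\to\log\rho_q$.

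For example, $r_3=(1+\sqrt5)/2$, and $\rho_3$ is the root of $s^4-s^3-2s^2+s-1$ between $1.91$ and $1.92$. As $q\to\infty$, the distances from the two bounds to $\log2$ are asymptotic to $2^{-q}$ and $2\cdot4^{-q}$.

## 4. Maximal Growth

We now fix the kick intensity and ask how large the growth can be, with no assumption on the attractor. The answer is that *there is a constant $C$ such that, for all $1/2<a\le1$,*

$$\frac{(2a-1)^{3/4}}{1300}\le\log2-\sup_bh(a,b)\le C\,(2a-1)^{3/4}.\tag{4.1}$$

The right inequality is obtained from an explicit choice of $b$ in Appendix C. For the left one we may assume $h>0$. Since $\log2-h=-\log(1-\delta)\ge\delta$, by (2.2) it suffices to show that $\delta\ge\sigma^{3/2}/1300$.

We first show that a short interval carrying most of the measure of $D$ must be close to the origin. More precisely, *if $s\ge3/2$ and $J\subset\overline D$ is an interval with $m(J)>2/5$, then*

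$$J\subset[-9|J|,\,9|J|].\tag{4.2}$$

If this fails, we may assume by symmetry that $J=[u,u']$ with $u>8|J|$. The interval $f(J)\subset(-\pi,\pi)$ has measure larger than $3/5$, so it meets both $J$ and $J^*$. It therefore contains the interval $[u',u'^*]$ between them, which contains $\sigma$. Call its length $L$. Since $xx^*$ is increasing on $(0,\sigma]$, we have $|J^*|\le u'^*|J|/u$, and (2.3) gives

$$2L\le2|f(J)|=|J^*|-|J|\le\frac{|J|}{u}(L+|J|)\le\frac{L+|J|}8.$$

Thus $L\le|J|$ and $\sigma-u\le2|J|<\sigma/4$.

On $[3\sigma/4,\sigma]$ we have $\kappa\le x^*/x\le\sigma^2/x^2<2$, so $|f'|<1/2$ on $[3\sigma/4,\pi]$. As $\sigma\in f(J)$, it follows that $v_-=f(\sigma)\ge7\sigma/8$. Then $f$ contracts $I$ and $h=0$, a contradiction. This proves (4.2).

If $\delta\ge\sigma/(360\pi)$, the desired bound holds because $\sigma\le\pi/3$. So we assume

$$\delta<\frac{\sigma}{360\pi},\tag{4.3}$$

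which implies $s>3/2$. Let $k$ be the least integer with $2^k>36\pi/\sigma$, and put $J=D\cap\{\tau\ge k\}$. This is an interval by (T1). From (2.8) and (4.3),

$$m(D\setminus J)<2^{k-1}\delta<\frac1{10},\qquad 9|J|\le36\pi\,2^{-k}<\sigma.$$

By (4.2), $J$ stays away from both ends of $D$. Hence $\tau$ has both jumps and $J=[w,y)$.

Write $n_1=\tau(y)$, $n_2=\tau(c_1)$ and $N=\tau(w)$. Reflection exchanges $n_1$ and $n_2$, so by (T2) we may assume

$$n_1\le n_2<k\le N\le n_1+n_2.$$

In particular, $2^{n_2}\le36\pi/\sigma$. From $2/5<m(J)\le2^{N-1}\delta$ we get $2^{-N}<5\delta/4$, and so $|J|\le5\pi\delta$. Therefore

$$y\le45\pi\delta,\qquad 2^{-n_1}\le2^{n_2-N}\le\frac{45\pi\delta}{\sigma}<\frac18.\tag{4.4}$$

Since $n_1$ is the minimum of $\tau$ on $D$, we have $\tau=n_1$ on the whole arc $R^{n_1}(D)$. This arc starts at $y$, ends at $z=R^{n_1}(c_2)$, and has length at most $4\pi2^{-n_1}<\pi/2$. If $n_1=n_2$, it would end at $w$ and contain $O$, which is too long. Thus $n_1<n_2$.

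Now consider $E=R^{-(n_2-n_1)}(J)$. This arc lies in $O$ and, by (T2), starts at $z$. On it, $\tau=N-n_2+n_1>n_1$, so $|E|\le2\pi2^{-n_1}$. Its right endpoint is at most $y+6\pi2^{-n_1}$, and (4.3) and (4.4) give

$$E\subset[\sigma,\zeta],\qquad \zeta:=\frac{300\pi^2\delta}{\sigma}<\frac{5\pi}6.$$

Moreover, since $2^{n_2}\delta<1/10$,

$$m(E^*)=m(E)>\tfrac25\,2^{n_1-n_2}>2^{n_1-1}\delta\ge m([y,\sigma]).$$

As $E^*\subset[\zeta^*,\sigma]$, this forces $0<\zeta^*<y$.

By convexity, $\tan(x/2)\le\frac32x$ on $[0,5\pi/6]$ and $\tan(x/2)\le\frac23x$ on $[0,\pi/3]$. Using (2.3), we conclude that

$$\frac{\sigma^2}4\le\tan\frac\zeta2\,\tan\frac{\zeta^*}2\le\zeta y\le\frac{13500\,\pi^3\delta^2}{\sigma}.$$

Since $54000\,\pi^3<1300^2$, we obtain $\delta\ge\sigma^{3/2}/1300$, as required.

## 5. Conclusion

For the kicked limit cycle with fast relaxation, the growth rate of the periodic orbits never reaches $\log2$. A stable orbit of period $q\ge3$ keeps it below $\log\rho_q$, and this is the exact supremum. When the orbit is ordered like a rotation, the exact minimum is the lower bound $\log r_q$ of [7], attained in regions where the orbits of every period can be counted.

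At fixed kick intensity, the largest growth falls short of $\log2$ by a quantity of order $(2a-1)^{3/4}$. The exponent is optimal, but we have not tried to optimize the constants in (4.1).

## References

[1] J. Milnor, W. Thurston, "On iterated maps of the interval", in Dynamical Systems, Lecture Notes in Math. 1342, Springer (1988), 465–563.

[2] M. R. Guevara, L. Glass, "Phase locking, period doubling bifurcations and chaos in a mathematical model of a periodically driven oscillator", J. Math. Biol. 14, 1–23 (1982).

[3] J. P. Keener, L. Glass, "Global bifurcations of a periodically forced nonlinear oscillator", J. Math. Biol. 21, 175–190 (1984).

[4] E. J. Ding, "Analytic treatment of periodic orbit systematics for a nonlinear driven oscillator", Phys. Rev. A 34, 3547–3550 (1986).

[5] K. Ullmann, I. L. Caldas, "Transitions in the parameter space of a periodically forced dissipative system", Chaos, Solitons & Fractals 7, 1913–1921 (1996).

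[6] W. Façanha, B. Oldeman, L. Glass, "Bifurcation structures in two-dimensional maps: The endoskeletons of shrimps", Phys. Lett. A 377, 1264–1268 (2013).

[7] D. R. de Lima, I. L. Caldas, "Growth and performance of the periodic orbits of a nonlinear driven oscillator", arXiv:2012.11038 (2020).

[8] K. Filom, K. M. Pilgrim, "On the non-monotonicity of entropy for a class of real quadratic rational maps", arXiv:1910.04705 (2019).

[9] Z. Hao, I. Koval, Z. Li, "Prevalence of the periodicity of maximizing measures", arXiv:2611.34744 (2026).

[10] M. Kac, "On the notion of recurrence in discrete stochastic processes", Bull. Amer. Math. Soc. 53, 1002–1010 (1947).

[11] N. B. Slater, "Gaps and steps for the sequence nθ mod 1", Proc. Cambridge Philos. Soc. 63, 1115–1123 (1967).

[12] E. J. Ding, P. C. Hemmer, "Exact treatment of mode locking for a piecewise linear map", J. Stat. Phys. 46, 99–110 (1987).

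[13] M. Laurent, A. Nogueira, "Rotation number of interval contracted rotations", arXiv:1704.05130 (2017).

[14] W. de Melo, S. van Strien, One-Dimensional Dynamics, Springer (1993).

[15] J. Milnor, C. Tresser, "On entropy and monotonicity for real cubic maps", Comm. Math. Phys. 209, 123–178 (2000).

## Appendix A – Periodic Orbits and Entropy

By (2.4), $g=1/\kappa$ has the form $\alpha-\beta\cos x$ with $\alpha^2-\beta^2=1$. Hence $g'^2-2gg''=g^2-1$, which is equivalent to

$$\kappa\kappa''-\tfrac32\kappa'^2=\tfrac12\kappa^2(1-\kappa^2).$$

Away from the critical points, the Schwarzian derivative of $f$ is therefore

$$\frac{\kappa''}{\kappa-1}-\frac32\,\frac{\kappa'^2}{(\kappa-1)^2}=-\frac{3\kappa'^2}{2\kappa(\kappa-1)^2}-\frac{\kappa(\kappa+1)}2<0.$$

Singer's theorem [14, Theorem II.6.1] states that, for a $C^3$ interval map with negative Schwarzian derivative, every cycle with multiplier in $[-1,1]$ attracts from at least one side, and its immediate basin contains a critical point or an endpoint. We apply it to (2.1) on $[-2\pi-\sigma,2\pi+\sigma]$, whose endpoints are critical. This gives the first fact used in section 2, and shows that there are at most two non-repelling cycles.

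For a piecewise monotone interval map with finitely many non-repelling cycles, the growth rate of $F(k)$ equals the topological entropy [15, Lemma 4.10]. This is the second fact.

Finally, a continuous piecewise strictly monotone interval map with entropy $\log s>0$ is semiconjugate to a map of $[0,1]$ with slopes $\pm s$, by a continuous nondecreasing surjection $H$ [1, section 7]. We apply this to $f$ on $[-\pi,\pi]$ and define $m([x,x'])=H(x')-H(x)$. Then $f$ multiplies $m$ by $s$ on each interval of monotonicity. Since $f$ is injective on $D$ and on $O$, (2.6) follows.

## Appendix B – Structure of the Return Times

The set $\{\tau\le j\}=R(D)\cup\dots\cup R^j(D)$ is a finite union of half-open arcs. Hence $\min(\tau,k)$ is a right-continuous step function for every $k$. Suppose it jumps at $x\in(c_1,c_2)$, and let $j$ be the smaller of the two values.

If the jump is downward, then $x$ lies in $R^j(D)$ and the points just to its left do not. So $x=R^j(c_1)$, and $\tau(x)=j$ shows that $x$ is the first return of $c_1$ to $D$.

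If the jump is upward, the points just to the left of $x$ lie in $R^j(D)$ and $x$ does not. So $x=R^j(c_2)$, and $\tau(x)>j$ shows that $x$ is the first point of the orbit of $c_2$ in $D$.

Each description determines at most one point, independently of $k$. Thus $\tau$ is constant on each of at most three intervals that partition $D$, and it is finite because it is finite on a dense set.

We next prove (T3). The case $R^n(D)\supset D$ is immediate. If $R^n(D)\subset D$, every point of $D$ returns to $D$ within $n$ steps. For $x\in D$, the first return time of $R^{-\tau(x)}(x)$ is $\tau(x)$, so $\tau(x)\le n$.

Suppose both jumps occur and $y<w$. With $n=\tau(y)$, we get $R^n(D)=[y,w)\subset D$. Then (T3) gives $\tau\le n$ on $D$, contradicting the upward jump. This proves (T1). It also shows that $\tau=\tau(c_1)$ to the left of $w$, so $w=R^{\tau(c_1)}(c_2)$.

It remains to prove the inequality in (T2). The point $R^{-\tau(c_1)}(c_1)\in D$ first returns at $c_1$, while $c_1$ first returns at $y\ne c_1$. It is therefore an interior point of $D$. So $R^{-\tau(c_1)-\tau(y)}$ maps a neighborhood of $y$ into $D$, and the value $\tau(w)$ taken just to the left of $y$ is at most $\tau(c_1)+\tau(y)$.

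## Appendix C – Optimality of the Upper Bounds

We use $\nu=2\pi(b-1/4)$, so that $v_+=\nu-\sigma$. Let $x\in[c_2,v_+]$ and $x_i=f^i(x)$. As long as $x_1,\dots,x_{j-1}\le c_1$, iteration of (2.3) gives

$$x_j=2\nu-2^{-j}(2\nu+2\pi-x)+\sum_{i=0}^{j-1}2^{i-j}x_i^*\qquad(j\ge1),\tag{C.1}$$

and the sum has modulus at most $\sigma$.

**The bound (3.5).** Fix $q\ge3$, and put $n=q-1$ and $\nu_0=\pi/(2^n-1)$. Let $\sigma$ be small and $|\nu-\nu_0|\le2\sigma$. By (C.1), for all $x\in[c_2,v_+]$ we have $f^j(x)\le-\nu_0$ for $1\le j<n$, and

$$\big|f^n(x)-2^{-n}x-2(1-2^{-n})(\nu-\nu_0)\big|\le\sigma.\tag{C.2}$$

As $\nu$ crosses its range, $f^n(c_2)$ crosses $\overline D$, and meanwhile $f^q(c_2)$ passes from $v_+>c_2$ to $v_-<c_2$. We can thus choose $\nu$ so that $w=f^n(c_2)\in(c_1,c_2)$ and $f(w)=c_2$. The resulting superstable orbit

$$f(c_2)<f^2(c_2)<\dots<f^n(c_2)<c_2$$

is ordered like the rotation by $1/q$. By (3.6), $r_q\le s<\rho_q$.

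Let $\eta=m([c_1,w])$. The map $f^n$ sends $[c_2,v_+]$ increasingly into $[w,v_+]$, using only $f|_O$. Hence $m$-almost every point of $[c_2,v_+]$ first enters $D$ in $[w,c_2)$, after a multiple of $n$ steps. Since $f([c_1,w])=[c_2,v_+]$, we obtain

$$s\eta\le\Big(\frac12-\eta\Big)\sum_{i\ge1}s^{-in},\qquad\text{that is,}\qquad (s^q-s+1)\,\eta\le\frac12.$$

Also, $f^{n-1}$ maps $\overline G$ onto $[f^{n-1}(v_+),w]$ using only $f|_O$, and $f$ maps $[f^{n-1}(v_+),c_1]$ onto $[f^n(v_+),v_+]$. Therefore

$$s^{q-2}\delta=\eta+s^{-1}m([f^n(v_+),v_+]).$$

Fix $L\ge1$. By (C.2), $f^{jn}(v_+)=2^{-jn}\nu_0+O(\sigma)>c_2$ for $1\le j\le L$ and small $\sigma$. The interval $[f^n(v_+),v_+]$ then stays in $O$ for $Ln$ steps, so its measure is at most $r_q^{-Ln}$. This measure therefore tends to zero with $\sigma$, and

$$(2-s)\,\Pi_q(s)=2\delta\,s^{q-2}(s^q-s+1)\le1+o(1).$$

Together with $r_q\le s<\rho_q$, this gives $s\to\rho_q$ as $\sigma\to0$.

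**The bound (4.1).** Since $h\ge0$, it suffices to treat small $\sigma$ and then enlarge $C$. Choose $t=2^{-n}$ with $t^2/4<\sigma\le t^2$, and take

$$\nu=\frac{\pi(2t+t^3)}{1-t}=2\pi t+O(t^2).$$

For $x\in[c_2,v_+]$ and $1\le j\le n-2$, (C.1) gives inductively $x_j\le2\nu-8\pi t+\sigma\le-12t$. By (2.5), $|x_j^*|\le t^3/12$, and hence

$$\big|f^{n-1}(x)-2\pi t^3-2t(x+x^*-\nu)\big|\le\frac{t^3}{12}.\tag{C.3}$$

Define

$$y=f^{n-1}(v_+),\qquad u=f^{n-1}(c_2),\qquad z=f(u),\qquad w=f^{n-1}(z).$$

From (C.3) we get $4t^3\le y\le7t^3$ and $u=-4\pi t^2+O(t^3)<c_1$. Then $z=\nu+(u+u^*)/2$ with $-t^2\le u^*<0$, so $z\in[t,v_+]$. Applying (C.3) again gives $-8t^3\le w\le-4t^3$. With (2.5), these estimates show that

$$c_1<w<0<y<c_2,\qquad y^*\le\frac t4<z,\qquad w^*\ge-\frac t4>f^{n-2}(v_+).$$

The arcs $f^j(\overline G)$ lie in $O$ for $0\le j\le n-2$, and

$$f^{n-2}(\overline G)=[f^{n-2}(v_+),u],\qquad f^{n-1}(\overline G)=[y,z].$$

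Thus $\tau\ge n$ on $D$, and $s\ge r_n$ by (2.10). The two displayed arcs have measures $s^{n-2}\delta$ and $s^{n-1}\delta$.

We now estimate $m([u,w])$ in two ways. Since $[y,c_2]^*\subset[c_2,z]$, the interval $[c_2,z]$ carries at least half the measure of $[y,z]$. It is mapped onto $[u,w]$ by $n-1$ applications of $f|_O$, so

$$m([u,w])\ge\tfrac12s^{2n-2}\delta.$$

On the other hand, $f^n$ maps $[u,c_1]$ onto $[w,y]\subset D$ through $\overline O$, so $m([u,c_1])\le s^{-n}/2$. Since $[c_1,w]^*\subset[f^{n-2}(v_+),c_1]$,

$$m([u,w])\le2\,m([u,c_1])+s^{n-2}\delta\le s^{-n}+s^{n-2}\delta.$$

For large $n$ we have $s^n\ge4$, and the two estimates give $\delta\le4s^{2-3n}$.

Finally, $s\ge r_n=2-r_n^{1-n}$ and $r_n>3/2$, so $(2/s)^{3n}\to1$. Therefore $\delta=O(t^3)=O(\sigma^{3/2})$. By (2.2), $\log2-h=O((2a-1)^{3/4})$ at these parameters, which completes the proof of (4.1).
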